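\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spherical exhaustions and scalar curvature]{A short proof of the classification of 3-manifolds with uniformly positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gromov and Wang says that a complete orientable $3$-manifold with uniformly positive scalar curvature is a possibly infinite connected sum of spherical $3$-manifolds and copies of $\Sp^1\times\Sp^2$. We give a short proof. The curvature is used in a single statement, the existence of an exhaustion by domains bounded by $2$-spheres. Applied to the manifold, it gives a prime decomposition. Applied to a covering space, it excludes aspherical factors by Stokes' theorem.
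\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric has \emph{uniformly positive} scalar curvature if the trace $\kappa$ of its Ricci tensor satisfies $\inf\kappa>0$. Part of Problem 27 in Yau's list \cite{Yau} is the following question:

\vspace{2mm}

\emph{Which $3$-manifolds carry a complete metric with $\inf\kappa>0$?}

\vspace{2mm}

For closed orientable manifolds, the answer comes from the works of Schoen--Yau \cite{SY}, Gromov--Lawson \cite{GL80, GL83} and Perelman (see \cite{MT}). They are the connected sums of copies of $\Sp^1\times\Sp^2$ and of \emph{spherical} manifolds, that is, quotients of the round $\Sp^3$ by finite groups of isometries acting freely. Open manifolds were treated by Chang--Weinberger--Yu \cite{CWY} when the fundamental group is finitely generated, and by Bessi\`eres--Besson--Maillot \cite{BBM11} when the geometry is bounded.

The general answer involves connected sums along graphs. Let $G$ be a connected, locally finite graph. To each vertex $v$ assign a closed connected oriented $3$-manifold $P_v$, and delete from $P_v$ the interiors of $\deg v$ disjoint closed balls. Pair the boundary spheres according to the edges of $G$, and glue each pair by an orientation-reversing diffeomorphism. A manifold diffeomorphic to the result is an \emph{infinite connected sum} of the \emph{factors} $P_v$. Finite graphs are allowed.

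\begin{theorem}[Gromov {\cite[Section 3.10.2]{Gromov}}, Wang {\cite[Theorem 1.1]{Wang}}]\label{main}
Let $M$ be a connected orientable $3$-manifold with a complete metric of uniformly positive scalar curvature. Then $M$ is an infinite connected sum in which every factor is spherical or $\Sp^1\times\Sp^2$.
\end{theorem}

Conversely, every such sum carries a complete metric of uniformly positive scalar curvature, by the classical connected sum construction \cite{GL80, SY} (see \cite[Section 9]{BGS}). The purpose of this article is to give a short proof of Theorem \ref{main}.

\subsection{Spherical exhaustions and earlier proofs}
By a \emph{compact domain} we mean a compact smooth submanifold of codimension zero. It may be disconnected, and its boundary may be empty. The following term is adapted from \cite{BBM20}.

\begin{definition}
A $3$-manifold has a \emph{spherical exhaustion} if each compact subset lies in the interior of a compact domain whose boundary components are all $2$-spheres.
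\end{definition}

Gromov \cite[Section 3.7.2]{Gromov} and Wang \cite[Section 3]{Wang} obtain such spheres from $\mu$-bubbles and deduce a prime decomposition of $M$. It then remains to exclude aspherical factors, and this has been done by a second geometric argument.

Wang minimizes area in isotopy classes of spheres, introduces manifolds with mixed boundary, and applies radius estimates to minimal discs \cite[Sections 4--6]{Wang}. Alternatively, one can appeal to a separate theorem which forbids aspherical summands in complete manifolds with $\kappa>0$; see Gromov \cite{Gromov} and Chen--Chu--Zhu \cite{CCZ}. This is the route taken by Chen \cite{Chen25}, who has since reduced that theorem to the closed case of \cite{GL83} by conformal deformation and doubling \cite{Chen26}.

A different proof of Theorem \ref{main}, by Balacheff, Gil Moreno de Mora Sard\`a and Sabourau \cite{BGS}, combines fill radius estimates, compression of surfaces and the theory of ends of groups. Very recently, You and Zhang \cite{YZ} have given a classification assuming only $\kappa>0$, by a much longer argument.

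\subsection{Idea of the proof}
Our observation is that no second geometric argument is needed. The hypotheses of Theorem \ref{main} pass to covering spaces, so these have spherical exhaustions too. This already determines the topology.

\begin{theorem}\label{top}
Let $M$ be a connected orientable $3$-manifold. Suppose that every connected covering space of $M$, including $M$ itself, has a spherical exhaustion. Then $M$ is an infinite connected sum in which every factor is spherical or $\Sp^1\times\Sp^2$.
\end{theorem}

The reason is the following. In a manifold with a spherical exhaustion, Stokes' theorem gives $\int d\alpha\wedge\beta=0$ for any $1$-forms $\alpha,\beta$ such that $\beta$ is closed and $d\alpha$ has compact support. An aspherical factor has a cover with the homotopy type of a circle, and there the identity fails. It then fails in the corresponding cover of $M$.

The use of a cover with fundamental group $\Z$ is not new. It goes back to the small circles of Gromov--Lawson \cite[Section 8]{GL83}, and it appears in \cite[Section 6]{Wang}. The integral above is a form of the linking arguments used for aspherical manifolds in \cite{CL, CCZ}, and covers are pulled back along maps of non-zero degree in \cite{CCZ}. What we have not seen elsewhere is that the mere existence of the exhaustions suffices, with no metric estimate.

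We quote only standard background: the prime decomposition and the description of prime factors for \emph{closed} $3$-manifolds, and the basic theory of sets of finite perimeter. As in the earlier proofs, the former includes Perelman's elliptization theorem. No topological obstruction to positive scalar curvature is assumed, not even for closed manifolds.

\vspace{2mm}

The plan is as follows:
\begin{itemize}
\item Section 2 recalls the topological background and derives the prime decomposition from a spherical exhaustion.
\item Section 3 constructs the exhaustion.
\item Section 4 excludes aspherical factors and proves Theorems \ref{top} and \ref{main}.
\end{itemize}

\section{3-manifolds and prime decomposition}

All manifolds are smooth. Apart from compact domains, they have no boundary.

\subsection{Closed $3$-manifolds}
We count $\Sp^3$ as both prime and spherical. A manifold is \emph{aspherical} if its universal cover is contractible. If a compact domain $Y$ is bounded by $2$-spheres, its \emph{filling} $\hat Y$ is the closed manifold obtained by attaching a $3$-ball, called a \emph{cap}, to each boundary sphere.

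\begin{theorem}\label{closed}
Let $P$ be a closed connected orientable $3$-manifold.
\begin{itemize}
\item[(a)] Some finite, possibly empty, family of disjoint separating $2$-spheres cuts $P$ into pieces whose fillings are prime.
\item[(b)] If $P$ is prime, then it is spherical, or $\Sp^1\times\Sp^2$, or aspherical. In the last case, $\pi_1(P)$ is infinite and torsion-free.
\end{itemize}
\end{theorem}

Part (a) is Kneser's theorem \cite[Theorem 1.5]{Hat3}. In (b), the case of finite fundamental group is Perelman's elliptization theorem \cite{MT}. For the other case, see \cite[Proposition 1.4 and Corollary 3.9]{Hat3} and \cite[Proposition 2.45]{HatAT}.

\subsection{Infinite connected sums}
The next step is the same as in \cite{Gromov, Wang}.

\begin{lemma}\label{prime}
A connected orientable $3$-manifold $M$ with a spherical exhaustion is an infinite connected sum of prime manifolds $\hat Y_v$, where each $Y_v\subset M$ is a connected compact domain bounded by $2$-spheres.
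\end{lemma}

\begin{proof}
Choose compact domains $\emptyset=\Omega_0,\Omega_1,\Omega_2,\dots$ bounded by $2$-spheres, with $\Omega_k\subset\Int\Omega_{k+1}$ and $\bigcup_k\Omega_k=M$. For each component $Z$ of each $\Omega_{k+1}\setminus\Int\Omega_k$, apply Theorem \ref{closed}(a) to $\hat Z$. An ambient isotopy of $\hat Z$ shrinks the caps to small balls which miss the resulting spheres, so its inverse moves these spheres into $\Int Z$.

All these spheres, together with the components of the $\partial\Omega_k$, form a disjoint and locally finite family. It cuts $M$ into connected compact domains $Y_v$ with prime fillings. Orient the $Y_v$ by an orientation of $M$, and take the graph with a vertex for each $Y_v$ and an edge for each sphere.
\end{proof}

\section{\texorpdfstring{$\mu$}{mu}-bubbles and spherical exhaustions}

\subsection{Sets of finite perimeter}
For a set $E$ of finite perimeter in a Riemannian $3$-manifold, let $\partial^*E$ be its reduced boundary and $\nu_E$ its outer unit normal. We use the compactness theorem, the lower semicontinuity of the perimeter $\cH^2(\partial^*E)$ and the divergence theorem for such sets \cite{Maggi}, together with two local facts.

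\begin{itemize}
\item[(P1)] Let $E$ be the union or the intersection of two sets $E_1,E_2$ of finite perimeter. Then $E$ has finite perimeter, and for $\cH^2$-almost every $x\in\partial^*E$ there is $i\in\{1,2\}$ with $x\in\partial^*E_i$ and $\nu_E(x)=\nu_{E_i}(x)$. See \cite[Theorem 16.3]{Maggi}.
\item[(P2)] Let $h$ be a bounded smooth function on a relatively compact open set $W$. Suppose that $E$ minimizes $\cH^2(\partial^*E)-\int_{E\cap W}h$ among the sets which agree with $E$ outside a compact subset of $W$. Then, up to a null set, $E\cap W$ is a domain with smooth embedded boundary in $W$. See \cite{Morgan} and \cite[Theorem 2.2]{ZZ}.
\end{itemize}

\subsection{Construction of the exhaustion}
The following result is due to Gromov \cite[Section 3.7.2]{Gromov}. We include a full proof. Step 2 is a version of the barrier argument in \cite[Proposition 2.1]{Zhu} and \cite[Proposition 12]{CL}, and Step 3 uses the rearrangement of Schoen and Yau \cite{SY}.

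\begin{proposition}\label{exhaust}
A complete connected orientable Riemannian $3$-manifold $N$ with uniformly positive scalar curvature has a spherical exhaustion.
\end{proposition}

\begin{proof}
If $N$ is closed, the domain $N$ will do. Otherwise, rescale so that $\kappa\geq2$, and fix a compact set $K\subset N$.

\vspace{2mm}

\noindent\textbf{Step 1}: Choose the functional.

Smoothing a small multiple of the distance to a point \cite[Proposition 2.1]{GW} gives a smooth proper function $\rho$, bounded below, with $|\nabla\rho|\leq\frac12$. By Sard's theorem, we may subtract a constant so that $\rho<0$ on $K$ and both $0$ and $\pi$ are regular values. Write $N_t=\{\rho<t\}$. On $\{0<\rho<\pi\}$, the function $h=\cot\rho$ satisfies
\begin{equation}\label{h}
2|\nabla h|\leq 1+h^2 .
\end{equation}

Take a smooth vector field $X$ on $N$ with $|X|\leq1$ which equals $\nabla\rho/|\nabla\rho|$ near $\rho^{-1}(\{0,\pi\})$. Its divergence is bounded on $N_\pi$, whereas $h\to+\infty$ as $\rho\to0$ and $h\to-\infty$ as $\rho\to\pi$. Hence, for a small $\delta\in(0,\pi/4)$,
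\begin{equation}\label{collar}
h>\dv X\ \text{ on }\{0<\rho\leq2\delta\},\qquad
h<\dv X\ \text{ on }\{\pi-2\delta\leq\rho<\pi\},
\end{equation}
and on both of these sets $\nabla\rho\neq0$ and $X=\nabla\rho/|\nabla\rho|$.

Let $\cC$ be the class of sets $E$ of finite perimeter with $N_\delta\subset E\subset N_{\pi-\delta}$, and put
\[
\cA(E)=\cH^2(\partial^*E)-\int_{E\setminus N_\delta}h .
\]

\noindent\textbf{Step 2}: Find a smooth minimizer.

The set $N_{\pi-\delta}$ is relatively compact, and $h$ is bounded on $N_{\pi-\delta}\setminus N_\delta$. By compactness and lower semicontinuity, $\cA$ has a minimizer $E_0\in\cC$. We claim that
\[
\Omega=(E_0\cup N_{2\delta})\cap N_{\pi-2\delta}\in\cC
\]
is also a minimizer. For every $E\in\cC$, the divergence theorem gives
\[
\cA(E)=\int_{\partial^*E}\bigl(1-\langle X,\nu_E\rangle\bigr)+\int_{E\setminus N_\delta}(\dv X-h)+\int_{N_\delta}\dv X .
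\]
The first integrand is non-negative, and it vanishes identically when $E$ is $N_{2\delta}$ or $N_{\pi-2\delta}$. So, by (P1), the first term does not increase when $E_0$ is replaced by $\Omega$. Neither does the second: by \eqref{collar}, we only add points where $\dv X-h<0$ and remove points where $\dv X-h>0$. The third term is constant. This proves the claim.

The boundary of $\Omega$ lies in a compact subset of $W=\{\delta<\rho<\pi-\delta\}$, and modifications of $\Omega$ inside $W$ remain in $\cC$. By (P2), we may take $\Omega$ to be a compact domain with $\partial\Omega\subset W$ and $K\subset N_\delta\subset\Int\Omega$.

\vspace{2mm}

\noindent\textbf{Step 3}: Show that each component $\Sigma$ of $\partial\Omega$ is a sphere.

Let $\nu$ be the outer unit normal of $\Sigma$, $A$ its second fundamental form, $H=\dv_\Sigma\nu$ its mean curvature and $K_\Sigma$ its Gauss curvature. The first variation of $\cA$ with normal speed $\phi$ is $\int_\Sigma(H-h)\phi$. Hence $H=h$ on $\Sigma$.

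Now move $\Sigma$ through its parallel surfaces $\Sigma_t$, keeping the other boundary components fixed. The resulting domains $\Omega_t$ satisfy $\frac{d}{dt}\cA(\Omega_t)=\int_{\Sigma_t}(H-h)$, and $\partial_tH=-|A|^2-\Ric(\nu,\nu)$. Since $H-h$ vanishes at $t=0$, minimality gives
\[
0\leq\frac{d^2}{dt^2}\Big|_{t=0}\cA(\Omega_t)=-\int_\Sigma\bigl(|A|^2+\Ric(\nu,\nu)+\langle\nabla h,\nu\rangle\bigr).
\]
The Gauss equation reads $2\bigl(|A|^2+\Ric(\nu,\nu)\bigr)=\kappa-2K_\Sigma+|A|^2+H^2$. Combining these with \eqref{h} and the Gauss--Bonnet theorem, we obtain
\[
4\pi\chi(\Sigma)=2\int_\Sigma K_\Sigma\geq\int_\Sigma\bigl(\kappa+h^2-2|\nabla h|\bigr)\geq\int_\Sigma(\kappa-1)>0 .
\]
As a boundary component of an orientable domain, $\Sigma$ is orientable. It is therefore a $2$-sphere.
\end{proof}

\section{Classification of the prime factors}

\subsection{Stokes' theorem and aspherical factors}
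No metric appears in this subsection.

\begin{lemma}\label{stokes}
Let $N$ be an oriented $3$-manifold with a spherical exhaustion. Let $\alpha,\beta$ be smooth $1$-forms on $N$ such that $d\alpha$ has compact support and $d\beta=0$. Then
\[
\int_Nd\alpha\wedge\beta=0 .
\]
\end{lemma}

\begin{proof}
Choose a compact domain $\Omega$, bounded by $2$-spheres, whose interior contains the support of $d\alpha$. The restriction of $\alpha$ to $\partial\Omega$ is closed. Since $H^1(\Sp^2;\R)=0$, it equals $du$ for a function $u$ on $\partial\Omega$. Thus
\[
\int_Nd\alpha\wedge\beta=\int_\Omega d(\alpha\wedge\beta)=\int_{\partial\Omega}\alpha\wedge\beta=\int_{\partial\Omega}d(u\beta)=0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{aspherical}
Let $M$ be a connected orientable $3$-manifold, and let $Y\subset M$ be a connected compact domain bounded by $2$-spheres. If $P=\hat Y$ is aspherical, then some connected covering space of $M$ has no spherical exhaustion.
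\end{proposition}

\begin{proof}
\textbf{Step 1}: Collapse $M$ onto $P$.

Joining the caps by thin tubes and thickening slightly, we find a chart $\R^3\subset P$ in which all the caps lie in $\{|x|<1\}$. (If there are no caps, take any chart.) Put $B=\{|x|\leq2\}$ and $U=P\setminus B\subset\Int Y$. Choose a smooth function $\lambda:\R^3\to[0,1]$ which is $0$ for $|x|\leq1$ and $1$ for $|x|\geq2$. The map $x\mapsto\lambda(x)x$, extended by the identity, is a smooth map $P\to P$. It sends $B$ into $B$ and is constant near the union of the caps. Its restriction to $Y$ therefore extends, by that constant, to a smooth map $f:M\to P$ with
\begin{equation}\label{collapse}
f^{-1}(U)=U\quad\text{and}\quad f|_U=\mathrm{id}.
\end{equation}

\noindent\textbf{Step 2}: Construct two forms on a cover of $P$.

By Theorem \ref{closed}(b), $\pi_1(P)$ has an infinite cyclic subgroup. Let $q:Q\to P$ be the corresponding cover. Since $Q$ is aspherical and $\pi_1(Q)\cong\Z$, it is homotopy equivalent to a circle. In particular,
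\[
H^1(Q;\R)\cong\R\quad\text{and}\quad H^2(Q;\R)=0 .
\]
The set $q^{-1}(B)$ is a locally finite union of disjoint smooth closed balls. So a generator of $\pi_1(Q)$ is represented by an embedded circle $\gamma\subset q^{-1}(U)$. As $Q$ is orientable, $\gamma$ has a compact tubular neighborhood $T\cong D^2\times\Sp^1$ in $q^{-1}(U)$.

Let $\beta$ be a closed $1$-form on $Q$ with $\int_\gamma\beta=1$. Take a $2$-form of integral $1$ with compact support in $\Int D^2$, pull it back to $T$, and extend it by zero. This gives a closed $2$-form on $Q$. Since $H^2(Q;\R)=0$, it equals $d\alpha$ for a $1$-form $\alpha$ on $Q$. The form $\beta$ has integral $1$ on every circle $\{x\}\times\Sp^1$, so Fubini's theorem gives
\begin{equation}\label{one}
\operatorname{supp}d\alpha\subset T\quad\text{and}\quad\int_Td\alpha\wedge\beta=1 ,
\end{equation}
where $T$ has the product orientation.

\vspace{2mm}

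\noindent\textbf{Step 3}: Pull the forms back to a cover of $M$.

Consider the pull-back of the covering $q$ by $f$,
\[
N'=\{(x,y)\in M\times Q~|~f(x)=q(y)\}.
\]
The first projection makes $N'$ a covering space of $M$; in particular, $N'$ is orientable. Let $F:N'\to Q$ be the second projection. By \eqref{collapse}, $F$ is a diffeomorphism over $q^{-1}(U)$, with inverse $y\mapsto(q(y),y)$. Hence $F^{-1}(T)$ is a single compact solid torus, mapped diffeomorphically onto $T$.

Let $N$ be the component of $N'$ containing $F^{-1}(T)$, and orient it. On $N$, the form $F^*\beta$ is closed and $d(F^*\alpha)$ is supported in $F^{-1}(T)$. By \eqref{one},
\[
\int_Nd(F^*\alpha)\wedge F^*\beta=\pm1 .
\]
Lemma \ref{stokes} shows that $N$ has no spherical exhaustion.
\end{proof}

\subsection{Proofs of Theorems \ref{top} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{top}]
By Lemma \ref{prime}, $M$ is an infinite connected sum of closed orientable prime manifolds $\hat Y_v$. By Proposition \ref{aspherical}, none of them is aspherical. By Theorem \ref{closed}(b), each of them is spherical or $\Sp^1\times\Sp^2$.
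\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every connected covering space of $M$ is orientable, and its lifted metric is complete with uniformly positive scalar curvature. It has a spherical exhaustion by Proposition \ref{exhaust}. Theorem \ref{top} now applies.
\end{proof}

\begin{thebibliography}{BBM20}

\bibitem[BGS25]{BGS} F. Balacheff, T. Gil Moreno de Mora Sard\`a and S. Sabourau, \emph{Complete 3-manifolds of positive scalar curvature with quadratic decay}, Math. Ann. (2025); arXiv:2407.07198.

\bibitem[BBM11]{BBM11} L. Bessi\`eres, G. Besson and S. Maillot, \emph{Ricci flow on open 3-manifolds and positive scalar curvature}, Geom. Topol. 15 (2011), 927--975.

\bibitem[BBM20]{BBM20} L. Bessi\`eres, G. Besson and S. Maillot, \emph{Open 3-manifolds which are connected sums of closed ones}, arXiv:2001.11883.

\bibitem[CWY10]{CWY} S. Chang, S. Weinberger and G. Yu, \emph{Taming 3-manifolds using scalar curvature}, Geom. Dedicata 148 (2010), 3--14.

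\bibitem[Che25]{Chen25} S. Chen, \emph{Optimal decay constant for complete manifolds of positive scalar curvature with quadratic decay}, arXiv:2508.04173.

\bibitem[Che26]{Chen26} S. Chen, \emph{Uniformly positive scalar curvature on manifold interiors}, arXiv:2610.07608.

\bibitem[CCZ23]{CCZ} S. Chen, J. Chu and J. Zhu, \emph{Positive scalar curvature metrics and aspherical summands}, arXiv:2312.04698.

\bibitem[CL24]{CL} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024), 707--740.

\bibitem[GW79]{GW} R. E. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 47--84.

\bibitem[Gro23]{Gromov} M. Gromov, \emph{Four lectures on scalar curvature}, in Perspectives in Scalar Curvature, Vol. 1, World Scientific, 2023; arXiv:1908.10612.

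\bibitem[GL80]{GL80} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.

\bibitem[GL83]{GL83} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES 58 (1983), 83--196.

\bibitem[Hat]{Hat3} A. Hatcher, \emph{Notes on basic 3-manifold topology}, lecture notes, Cornell University.

\bibitem[Hat02]{HatAT} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[Mag12]{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem[Mor03]{Morgan} F. Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. 355 (2003), 5041--5052.

\bibitem[MT07]{MT} J. Morgan and G. Tian, \emph{Ricci Flow and the Poincar\'e Conjecture}, Clay Mathematics Monographs 3, Amer. Math. Soc., 2007.

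\bibitem[SY79]{SY} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979), 159--183.

\bibitem[Wan22]{Wang} J. Wang, \emph{Topology of complete 3-manifolds with uniformly positive scalar curvature}, arXiv:2212.14383.

\bibitem[Yau82]{Yau} S.-T. Yau, \emph{Problem section}, in Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton University Press, 1982, 669--706.

\bibitem[YZ26]{YZ} J. You and H. Zhang, \emph{On the classification of 3-manifolds admitting positive scalar curvature}, arXiv:2612.20634.

\bibitem[ZZ20]{ZZ} X. Zhou and J. J. Zhu, \emph{Existence of hypersurfaces with prescribed mean curvature I -- generic min-max}, Camb. J. Math. 8 (2020), 311--362.

\bibitem[Zhu21]{Zhu} J. Zhu, \emph{Width estimate and doubly warped product}, Trans. Amer. Math. Soc. 374 (2021), 1497--1511.

\end{thebibliography}

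\end{document}
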